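# Optimally Weighted PCA for Arbitrary Samplewise Noise Profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many datasets, every sample has its own noise level. Hong, Yang, Fessler and Balzano found the optimal weights for principal component analysis (PCA) when the samples form a fixed number of large blocks of equal noise variance, and they conjectured that the block structure is unnecessary. This paper settles that question. We show that their formulas for the weights and the performance hold for any number of samples and any noise variances, provided that no single sample has a signal-to-noise ratio comparable to the dimension $d$. An oracle that knows the true components cannot do better by tuning $o(d)$ linear parameters in the weights. This limit is sharp: the oracle version of their theorem fails for blocks of bounded size. For Gaussian data of any fixed rank, the same performance is the asymptotic minimax value over all estimators. Finally, we show how to attain it when all the variances are unknown, down to the optimal phase transition.

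**Key words.** principal component analysis, heteroscedastic noise, optimal weighting, adaptive estimation

**AMS subject classifications.** 62H25, 60B20

## 1 Introduction

When samples differ in quality, PCA can be improved by giving the noisy ones less weight. The best way to do so is known for data made of a few large, homogeneous blocks [10]. Real data often have no such blocks. *Do the same weights remain optimal when each sample has its own, possibly unknown, noise variance?*

This paper shows that they do, and it determines how large a family of competing weights they can withstand.

### 1.1 High-dimensional data without block structure

Consider $n$ samples in dimension $d$ with noise variances $v_1,\dots,v_n$. Astronomical spectra are a typical example, since each object is observed under different conditions. The variances may span many orders of magnitude, and a few excellent samples may be as informative as a vast number of poor ones. We therefore do not assume that $n/d$ converges or that the variances have a limiting distribution.

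### 1.2 Weighted PCA

Weighted PCA uses the leading eigenvectors of $\sum_j w_jy_jy_j^*$, where $*$ denotes the conjugate transpose. Suppose there are $L$ blocks, with $L$ fixed and block sizes proportional to $d$. For a component with signal variance $\lambda$, [10, Theorem 2.1] shows that the best block weights converge, up to scale, to

$$w_j=\frac1{v_j}\,\frac1{1+v_j/\lambda}.$$

Here "best" refers to an oracle that sees both the data and the true component. The conclusion of [10] conjectures that this form persists when $L$ grows, even with blocks of size $O(1)$, and that estimated variances can still be used. It also asks whether methods other than weighted PCA can do better.

### 1.3 Contribution of this paper

The main result, Theorem 2.1, removes the block structure. For sub-Gaussian data it allows any $n$ and any variances with $d\min_jv_j\to\infty$. When $n=O(d)$, a finite fourth moment of the noise suffices, so the setting of [10] is included. The weights above are asymptotically at least as good as every deterministic weighting, and as the oracle's choice from any subspace of dimension $o(d)$. Proposition 2.2 shows that $o(d)$ cannot be replaced by $\varepsilon d$ for any $\varepsilon>0$.

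Theorem 3.1 shows that no estimator does better on Gaussian data. Theorem 5.1 attains the optimal performance with estimated variances. Its signal variance estimator works down to the optimal phase transition, whereas the one in [10] needs inverse noise variance weighting to be above its own, higher, transition.

### 1.4 Related works

Behne and Reeves [5] proved that the weights of [10] are Bayes optimal in the rank-one Gaussian model with a fixed number of blocks and known variances. Baharav, Nicol, Irizarry and Ma [1] derived and estimated optimal weights for stacking a fixed number of large tables.

The closest result without blocks is due to Zhang and Mondelli [16]. They treat a rank-one signal and Gaussian noise with known covariances, where $n/d$ converges and the noise spectra have limits compactly supported in $(0,\infty)$, with no outliers. Their spectral estimator is Bayes optimal for one-sided heteroscedasticity, subject to an edge regularity assumption and a spectral gap condition that they verify numerically. For samplewise noise, we need none of these conditions on the variances. Their model also allows noise correlated across features, which ours does not.

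Homoscedastic PCA at polynomial aspect ratios is analyzed in [7]. Unknown noise levels are estimated for likelihood maximization in [9] and for noise equalization in [11].

Our proof borrows several ideas. The reduction to a $k\times k$ matrix is in the spirit of [6], and the bound on an overlap by the imaginary part of a resolvent is used in [7, 10]. Lemma 4.2 adapts the barrier method of [3, 13], including the regularity shifts of Chafaï and Tikhomirov [8]. Lemma 4.3 combines classical rank-one resolvent identities [2] with a discrete form of the method of characteristics [14].

### 1.5 Organization of the paper

Section 2 gives the main theorem and its sharpness. Section 3 compares weighted PCA with all other estimators. Section 4 contains the proofs for Section 2, and Section 5 treats unknown variances. Two random matrix estimates are proved in the appendices.

## 2 Main result: optimal weights and performance for arbitrary profiles

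Let $Y=[y_1,\dots,y_n]$. Let $\hat u_i(w,Y)$ be a unit eigenvector for the $i$th largest eigenvalue of $\sum_jw_jy_jy_j^*$, chosen arbitrarily in case of ties. Its performance is

$$r_i(w,Y):=|u_i^*\hat u_i(w,Y)|^2 .$$

Call $w$ *admissible* if it is nonnegative and has at least $i$ positive entries.

**Setting.** The rank $k$ and the signal variances $\lambda_1>\dots>\lambda_k>0$ are fixed, and $d\to\infty$. The sample size $n\ge k$, the variances $v_j>0$ and the orthonormal components $U=[u_1,\dots,u_k]$ are deterministic and may depend on $d$ in any way, subject to the following.

(a) With $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$,
$$y_j=U\Lambda^{1/2}z_j+\sqrt{v_j}\,e_j,\qquad j=1,\dots,n.$$
The entries of the $z_j$ are IID, as are those of the $e_j$, and the two families are independent. Both laws are fixed, real or complex, with mean zero and variance one.

(b) $d\min_jv_j\to\infty$.

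(c) Either **(T1)** both laws are sub-Gaussian, or **(T2)** $n=O(d)$ and the noise has a finite fourth moment.

Fix a component $i$, put $s_j:=\lambda_i/v_j$, and define

$$\bar w_{ij}:=\frac1{v_j}\,\frac1{1+v_j/\lambda_i},\qquad \Phi(\rho):=\frac{1-\rho}{d}\sum_{j=1}^n\frac{s_j^2}{1+\rho s_j}.$$

Let $\bar r_i$ be the unique solution in $(0,1)$ of $\Phi(\rho)=1$ if $\Phi(0)>1$, and let $\bar r_i=0$ otherwise. This number depends on $d$ and need not converge.

**Theorem 2.1 (Optimal weights and performance).** *Let $\mathcal W\subseteq\mathbb R^n$ be any deterministic linear subspace of dimension $o(d)$.*

1. *The weights $\bar w_i$ achieve $r_i(\bar w_i,Y)=\bar r_i+o_P(1)$.*
2. *The supremum of $r_i(w,Y)$ over admissible $w\in\mathcal W$ is at most $\bar r_i+o_P(1)$.*
3. *Suppose $\bar r_i$ stays in a compact subset of $(0,1)$. If admissible weights $w\in\mathcal W$, possibly depending on $Y$ and $U$, satisfy $r_i(w,Y)\ge\bar r_i-o_P(1)$, then*
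$$\inf_{\gamma>0}\ \frac1d\sum_{j=1}^n\min\{1,\ v_j^2(\gamma w_j-\bar w_{ij})^2\}=o_P(1).$$

Taking $\dim\mathcal W=1$ covers every deterministic choice of per-sample weights. Taking the block-constant vectors extends [10, Theorem 2.1] to $L=o(d)$ blocks of any sizes. In the setting of [10], part 3 says that the oracle weights converge to $\bar w_i$ up to scale. Our convergence is in probability, while [10] states almost sure convergence in its regime.

**Proposition 2.2 (The dimension bound is sharp).** *Let the data be real Gaussian, with $k=1$, $n=O(d)$, all $v_j$ in a fixed compact subset of $(0,\infty)$, and $\liminf\bar r_1>0$. Partition the samples into blocks of size at most a fixed $m$, with constant variance on each block. Then there is $c>0$ such that, with probability tending to one, some block-constant weights satisfy $r_1(w,Y)\ge\bar r_1+c$.*

The number of blocks here can be an arbitrarily small multiple of $d$. With blocks of bounded size, the weights $\bar w_i$ are thus optimal among deterministic weights, but an oracle can beat them.

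**Remark 2.3 (Assumption (b) cannot be dropped).** If $n=k=1$ and $v_1=1/d$, the performance is $\lambda_1|z_1|^2/(1+\lambda_1|z_1|^2)+o_P(1)$. In general this is random, so no deterministic formula can describe it.

**Remark 2.4 (Several scales at once).** Take $\sqrt d$ sub-Gaussian samples of variance $d^{-1/2}$, $d$ samples of variance $1$, and $d^3$ samples of variance $d$. The optimal performance converges to the root of

$$(1-\rho)\Big(\frac{\lambda_i}{\rho}+\frac{\lambda_i^2}{1+\lambda_i\rho}+\lambda_i^2\Big)=1 .$$

All three groups contribute, and there is no phase transition.

## 3 Comparison with arbitrary estimators

This section shows that, for Gaussian data, nothing is lost by restricting attention to weighted PCA.

**Theorem 3.1 (Minimax optimality).** *Let the data be real Gaussian or circular complex Gaussian. Then*

$$\sup_{\hat u}\ \inf_U\ \mathbb E|u_i^*\hat u(Y)|^2=\bar r_i+o(1),$$

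*where the supremum is over all unit-vector estimators, which may use $\Lambda$ and the $v_j$. Weighted PCA with weights $\bar w_i$ attains this value.*

*Proof.* Attainment follows from Theorem 2.1, which holds along every sequence of matrices $U$.

For the upper bound, draw $U$ from the Haar measure and reveal all columns except $u_i$. The covariance of $y_j$ has inverse $v_j^{-1}I-\sum_l\bar w_{lj}u_lu_l^*$, and its determinant does not depend on $U$ (this is the likelihood studied in [9]). The posterior of $u_i$ lives on the unit sphere of the orthogonal complement of the revealed columns. Its density is proportional to $\exp(\beta u^*Su)$, where $\beta\in\{1/2,1\}$ and $S$ is the compression of $\sum_j\bar w_{ij}y_jy_j^*$ to that complement.

Work in an eigenbasis of $S$, with eigenvalues in decreasing order. Sign symmetry makes the posterior mean of $uu^*$ diagonal. Swapping the first and $l$th coordinates shows that the first diagonal entry is the largest, because the density is higher when the coordinate of larger modulus comes first. Hence the top eigenvector of $S$ maximizes the posterior expected performance.

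This eigenvector is optimally weighted PCA for a rank-one model in dimension $d-k+1$. By Theorem 2.1 and fact (F1) below, its expected performance is $\bar r_i+o(1)$. ∎

## 4 Proof of main result

We first state three random matrix estimates whose constants do not depend on $n$. We then compute the performance of $\bar w_i$, and finally bound the performance of all weights in $\mathcal W$ at once.

### 4.1 Notation and preliminaries

Write $\langle c\rangle:=d^{-1}\sum_jc_j$, and $\langle c\rangle_J$ for the same sum restricted to $J$. "Whp" means with probability tending to one. The constants $c,C>0$ may change between lines. Set

$$x_j:=y_j/\sqrt{v_j}=Uf_j+e_j,\qquad f_j:=\Lambda^{1/2}z_j/\sqrt{v_j},$$

and let $X$ and $E$ have columns $x_j$ and $e_j$. For $a\in\mathbb R^n$, define

$$H(a):=\langle a(xx^*-I)\rangle,\qquad N(a):=\langle a(ee^*-I)\rangle,$$
$$\|a\|_*:=\max\{\|a\|_\infty,\langle a^2\rangle^{1/2}\},\qquad \nu(a):=\|a\|_*+\langle|a|\,\|f\|^2\rangle .$$

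Weighted PCA diagonalizes $H(a)$ with $a_j\propto w_jv_j$. We write $\mu_l(\cdot)$ for the $l$th largest eigenvalue. For complex $\omega$, let

$$q_j:=\frac{a_j}{\omega-a_j},\qquad \zeta_a(\omega):=\omega+\langle aq\rangle .$$

Since $a_jq_j=|q_j|^2(\bar\omega-a_j)$,

$$\operatorname{Im}\zeta_a=(1-\langle|q|^2\rangle)\operatorname{Im}\omega,\qquad \operatorname{Re}\zeta_a=\operatorname{Re}\omega+\langle|q|^2(\operatorname{Re}\omega-a)\rangle. \tag{4.1}$$

The function $\Phi(\rho)/(1-\rho)$ is decreasing and $\Phi(\bar r_i)\le1$, so

$$\Phi(\rho)\le\frac{1-\rho}{1-\bar r_i}\qquad\text{for }\bar r_i\le\rho\le1. \tag{4.2}$$

We use four further facts.

**(F1)** If $d$ and the $s_j$ are multiplied by factors that are uniformly $1+o(1)$, then so is $1-\bar r_i$. Indeed, $\Phi$ changes by such a factor, and (4.2) applies at the larger of the two roots.

**(F2)** If $\bar r_i\le1-\delta$, then $\Phi(\bar r_i)\le1$ gives $\langle\min(s,s^2)\rangle\le2/\delta$.

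**(F3)** Let $\xi_j$ be IID and integrable, and let $c_j$ be deterministic with $\langle|c|\rangle\le C$ and $\|c\|_\infty=o(d)$. Then $\langle c\xi\rangle=\langle c\rangle\mathbb E\xi+o_P(1)$ and $\max_j|c_j\xi_j|=o_P(d)$. This is the weighted law of large numbers, proved by truncating $\xi_j$.

**(F4)** If $n=O(d)$, a $d\times n$ matrix of centered IID entries with variance $\sigma^2$ and finite fourth moment has norm at most $C\sigma\sqrt d$ whp, where $C$ depends only on $\sup n/d$ [15]. Under (T2), truncate and restandardize both laws, changing each entry by at most $\varepsilon$ in $L^2$, and mark the resulting bounded model by a prime. Then whp

$$\|E\|\le C\sqrt d,\quad\|E-E'\|\le C\varepsilon\sqrt d,\quad\langle a\|f\|^2\rangle\le C,\quad\langle a\|f-f'\|^2\rangle\le C\varepsilon^2 .$$

The last two bounds follow from (F3) for any given bounded $a\ge0$ with $\langle as\rangle\le C$.

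In the next three lemmas, the noise is sub-Gaussian and $a$ and the $f_j$ are deterministic.

**Lemma 4.1 (Norm).** *For every unit vector $\varphi$ and $t>0$,*

$$\mathbb P\{|\varphi^*H(a)\varphi-\langle a|\varphi^*Uf|^2\rangle|>t\nu(a)\}\le4e^{-cd\min(t,t^2)} .$$

*Moreover, $\mathbb P\{\|H(a)\|>Ct\nu(a)\}\le e^{-td}$ for $t\ge1$.*

*Proof.* Normalize so that $\nu(a)=1$. Bernstein's inequality controls $\langle a(|\varphi^*e|^2-1)\rangle$. The cross term is sub-Gaussian with variance proxy at most $C\langle a^2\|f\|^2\rangle/d\le C/d$. The norm bound follows from a $1/4$-net of the unit sphere. ∎

**Lemma 4.2 (Edge).** *Fix $\omega>\delta>0$. If $0\le a_j\le\omega-\delta$ and $\langle a^2\rangle\le C$, then $\mu_1(N(a))\le\zeta_a(\omega)+o_P(1)$.*

**Lemma 4.3 (Resolvent).** *Given $C_0,\eta,\varepsilon>0$, there is $c>0$ with the following property. Suppose that $d\ge1/c$, $a\ge0$, $\nu(a)\le C_0$ and $\max_ja_j\|f_j\|^2\le cd$. Suppose also that $|\omega|\le C_0$, $\operatorname{Im}\omega>0$ and $\operatorname{Im}\zeta_a(\omega)\ge\eta$. Then, with probability at least $1-e^{-cd}$, the matrix $R=(\zeta_a(\omega)-H(a))^{-1}$ satisfies*

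$$|d^{-1}\operatorname{tr}R-\omega^{-1}|\le\varepsilon,\qquad\|U^*RU-\omega^{-1}(I-\langle qff^*\rangle)^{-1}\|\le\varepsilon .$$

Appendices A and B prove these two lemmas. The exponential rate in Lemma 4.3 is what permits $o(d)$ free parameters.

### 4.2 Performance of the optimal weights

Section 5 needs weights designed for a trial signal variance $\theta$, so we work in that generality. In this subsection $s_j=\theta/v_j$, and $r=r(\theta)$ is the corresponding value of $\bar r_i$. Put

$$b_j(\theta):=(1-r)\frac{s_j}{1+s_j},\qquad\zeta_\theta:=\zeta_b(1)=1+\Big\langle\frac{b^2}{1-b}\Big\rangle .$$

Thus $b_j(\lambda_i)=(1-\bar r_i)v_j\bar w_{ij}$. At $a=b$ and $\omega=1$ we have $q_j=(1-r)s_j/(1+rs_j)$. If $r>0$, it follows that

$$\langle qs\rangle=1,\qquad1-\langle q^2\rangle=r(1+\langle q^2s\rangle),\qquad\|b\|_\infty\le1-r,\quad\langle b^2\rangle\le1-r,\quad\langle bs\rangle\le1. \tag{4.3}$$

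**Lemma 4.4 (Outlier and overlap).** *Fix $\theta$ with $r(\theta)\ge\delta>0$, and let $H=H(b(\theta))$. There is $c>0$, depending only on $\delta,\theta,\Lambda$, such that the following hold whp.*

1. *If $\theta<\lambda_i$, then $\mu_i(H)>\zeta_\theta+c$. If $\theta>\lambda_i$, then $\mu_i(H)<\zeta_\theta-c$.*
2. *If $\theta=\lambda_i$, then $\mu_i(H)$ is at distance at least $c$ from the other eigenvalues, and its unit eigenvector $\varphi$ satisfies $|u_i^*\varphi|^2=r+o_P(1)$.*

*Proof.* First assume (T1). By (F3), $\nu(b)\le C$ whp and $\max_jb_j\|f_j\|^2=o_P(d)$. So Lemmas 4.1 and 4.3 apply conditionally on the $f_j$.

By (4.3), $\zeta_b$ is analytic and uniformly bounded on $|\omega-1|\le\delta/2$, and $\zeta_b'(1)=1-\langle q^2\rangle\ge\delta$. Lemma 4.2, at a fixed $\omega$ slightly below one, gives $\mu_1(N(b))\le\zeta_\theta-2c_1$ whp for some $c_1=c_1(\delta)>0$. Choose a fixed disc $\mathcal D$ about one on which

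$$|\zeta_b(\omega)-\zeta_\theta|\le c_1,\qquad 1-\langle|q|^2\rangle\ge\delta/2 .$$

Let $V$ complete $U$ to a unitary matrix. Since $V^*HV=V^*N(b)V$, the Schur complement

$$T(\zeta):=\zeta-U^*HU-U^*HV(\zeta-V^*HV)^{-1}V^*HU$$

is whp analytic and bounded on $\zeta_b(\mathcal D)$. Off the real axis, $T(\zeta)^{-1}=U^*(\zeta-H)^{-1}U$. Lemma 4.3 and (F3) therefore give

$$T(\zeta_b(\omega))=\operatorname{diag}(t_1(\omega),\dots,t_k(\omega))+o_P(1),\qquad t_l(\omega):=\omega\Big(1-\frac{\lambda_l}{\theta}\langle qs\rangle\Big),$$

at each $\omega\in\mathcal D$ with $\operatorname{Im}\omega>0$. Apply Vitali's theorem to the difference, along almost surely convergent subsequences. The approximation then holds locally uniformly on $\mathcal D$, together with its derivative. By (4.3),

$$t_l(1)=1-\lambda_l/\theta,\qquad\text{and if }\theta=\lambda_i,\quad t_i'(1)=1+\langle q^2s\rangle\ge1 .$$

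For real $\zeta>\mu_1(V^*HV)$, the matrices $\zeta-H$ and $T(\zeta)$ have equally many negative eigenvalues and equally many zero eigenvalues. Counting these at $\omega=1\pm c'$, for small fixed $c'$, proves part 1. When $\theta=\lambda_i$, the same count gives the gap and shows that $\mu:=\mu_i(H)=\zeta_\theta+o_P(1)$.

For $g=U^*\varphi$, the eigenvector equation gives $T(\mu)g=0$ and $g^*T'(\mu)g=\|\varphi\|^2=1$. Hence $g_l=o_P(1)$ for $l\ne i$, and

$$|g_i|^2=\frac{\zeta_b'(1)}{t_i'(1)}+o_P(1)=\frac{1-\langle q^2\rangle}{1+\langle q^2s\rangle}+o_P(1)=r+o_P(1).$$

Under (T2), (F4) gives $\|H-H'\|\le C\varepsilon$ whp. The constant $c$ does not depend on the entry laws, so the Weyl and Davis–Kahan inequalities transfer the conclusions as $\varepsilon\to0$. ∎

### 4.3 Uniform estimates over a subspace of weights

Return to $s_j=\lambda_i/v_j$. In parts 2 and 3 of Theorem 2.1 we may pass to subsequences, and part 2 is trivial if $\bar r_i\to1$. So assume $\bar r_i\le1-\delta$.

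Let $\mathcal V=\{(w_jv_j)_j:w\in\mathcal W\}$. For an index set $J$, let $\mathcal V_J$ be the image of $\mathcal V$ under setting the coordinates in $J$ to zero, and let

$$\mathcal A_J:=\{a\in\mathcal V_J:\ a\ge0,\ \|a\|_*\le2\}.$$

Given $K\ge1$, split the samples into $\mathcal L=\{j:s_j\le K\}$ and $\mathcal H=\{j:s_j>K\}$. By (F2), $|\mathcal H|\le Cd/K$. Define

$$\Sigma_j:=\begin{cases}\Lambda/v_j,&j\in\mathcal L,\\ f_jf_j^*,&j\in\mathcal H,\end{cases}\qquad M:=\omega^{-1}(I-\langle q\Sigma\rangle)^{-1}.$$

We keep the actual coefficients on $\mathcal H$ because these samples may be few enough for the oracle to weight individually. Note that

$$\operatorname{Im}(M^{-1})=(I+\langle|q|^2\Sigma\rangle)\operatorname{Im}\omega,\qquad\text{so}\quad\|M\|\le1/\operatorname{Im}\omega. \tag{4.4}$$

**Lemma 4.5 (Uniform estimates).** *Let $\mathcal J$ be a deterministic family of $d^{O(1)}$ index sets of size at most $k$. There is a constant $C_1$ such that whp $\|H(a)\|\le C_1$ for all $J\in\mathcal J$ and $a\in\mathcal A_J$. Moreover, fix $\eta,K,D$ and write $R=(\zeta_a(\omega)-H(a))^{-1}$. Then*

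$$d^{-1}\operatorname{tr}R=\omega^{-1}+o_P(1),\qquad U^*RU=M+o_P(1), \tag{4.5}$$
$$d^{-1}X_J^*X_J=I+o_P(1),\quad d^{-1}X_J^*H(a)X_J\succeq-o_P(1)I,\quad d^{-1/2}U^*RX_J=o_P(1). \tag{4.6}$$

*The errors are uniform over $J\in\mathcal J$, $a\in\mathcal A_J$, and $\omega$ with $|\omega|\le D$, $\operatorname{Im}\omega>0$ and $\operatorname{Im}\zeta_a(\omega)\ge\eta$.*

*Proof.* Assume (T1). By (F2) and (F3), whp $\langle\|f\|^4\rangle_{s\le1}+\langle\|f\|^2\rangle_{s>1}\le C$. Consequently,

$$\nu(a)\le C\|a\|_*\ \text{ for all }a\in\mathbb R^n\text{ whp},\qquad\max_j\|f_j\|^2=o_P(d). \tag{4.7}$$

Condition on the $f_j$ and apply Lemma 4.1 on a $1/2$-net of the $\|\cdot\|_*$ unit ball of each $\mathcal V_J$. These nets have $e^{o(d)}$ points in total. By linearity, whp $\|H(a)\|\le C\|a\|_*$ on every $\mathcal V_J$.

On this event, all quantities in (4.5) and (4.6) are Lipschitz in $(a,\omega)$, with bounded constants, for the norm $\|a\|_*+|\omega|$. This follows from the resolvent identity, (4.4), the bound $\langle|a|\,\|\Sigma\|\rangle\le C\|a\|_*$, and

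$$|q_j-\tilde q_j|\le C(|a_j-\tilde a_j|+a_j|\omega-\tilde\omega|).$$

For fixed $\varepsilon$, the allowed triples $(J,a,\omega)$ have a deterministic $\varepsilon$-net of size $e^{o(d)}$. It thus suffices to prove each estimate at one net point, with error $\varepsilon$ and failure probability $e^{-cd}$, on the events above.

For (4.5), use Lemma 4.3 and then Bernstein's inequality for $\langle q(ff^*-\Lambda/v)\rangle_{\mathcal L}$. The latter applies because $|q_j|\le a_j/\eta$ and $s_j\le K$ on $\mathcal L$.

The first estimate in (4.6) follows from Bernstein's inequality and (4.7). Since $a$ vanishes on $J$, the matrices $H(a)$ and $R$ are independent of $X_J$ given the $f_j$. The second estimate then follows from Lemma 4.1 on a net of the unit sphere in the span of $X_J$. The third is a sub-Gaussian tail bound for $u_l^*Re_j$, together with (4.7).

Under (T2), (F2) gives $\langle s\rangle\le C$. The second half of (4.7) holds by (F3). By (F4), whp $\|X\|\le C\sqrt d$ and $\|X-X'\|\le C\varepsilon\sqrt d$. The first bound supplies $C_1$. By the second bound and (F4), truncation changes every quantity in (4.5) and (4.6) by $O(\varepsilon)$, uniformly. Let $\varepsilon\to0$. ∎

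We record one consequence. Let $m_p=d^{-1}\operatorname{tr}H(a)^p$, and take $\omega=\mathrm it$ in (4.5) with $t$ large and fixed. Expanding the resolvent and using $\zeta_a(\omega)=\omega+\langle a^2\rangle/\omega+O(t^{-2})$ gives

$$m_1\omega^{-2}+(m_2-\langle a^2\rangle)\omega^{-3}=O(t^{-4})+o_P(1).$$

Separate the real and imaginary parts and let $t\to\infty$. Uniformly in $J$ and $a$,

$$m_1=o_P(1),\qquad m_2=\langle a^2\rangle+o_P(1). \tag{4.8}$$

### 4.4 Optimization over the weights

Let $w\in\mathcal W$ be admissible. All errors in this subsection are uniform in $w$.

**Step 1: normalize the weights.** Let $\alpha_j\propto w_jv_j$, ordered as $\alpha_{j_1}\ge\alpha_{j_2}\ge\cdots$. Choose the scale so that $\alpha$ has $\|\cdot\|_*$ norm one after its $i-1$ largest entries are set to zero. Let $J=\{j_t:t\le i,\ \alpha_{j_t}\ge1\}$, and obtain $a$ by setting $\alpha$ to zero on $J$. Then $a\in\mathcal A_J$ for large $d$, $\alpha_{j_i}\le1$, and

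$$|J|=i\qquad\text{or}\qquad\langle a^2\rangle\ge1 .$$

Only polynomially many sets $J$ can arise, however large $n$ is. Indeed, let $j_t\in J$ and set the entries $j_1,\dots,j_{t-1}$ of $\alpha$ to zero. The resulting vector has squared Euclidean norm at most $(k+d)\alpha_{j_t}^2$. So the orthogonal projector onto $\mathcal V_{\{j_1,\dots,j_{t-1}\}}$ has $j_t$th diagonal entry at least $1/(k+d)$. Its trace is at most $\dim\mathcal W$, which leaves at most $(k+d)\dim\mathcal W$ choices for $j_t$. Hence Lemma 4.5 applies.

**Step 2: locate the eigenvalue.** The vector $\varphi=\hat u_i(w,Y)$ is an eigenvector for the $i$th eigenvalue $\mu$ of

$$H(a)+d^{-1}\sum_{j\in J}\alpha_jx_jx_j^* .$$

Remove the at most $i-1$ terms with $j\ne j_i$. Interlacing then gives $\mu\le C_1+2$ whp.

If $|J|=i$, testing on the span of $X_J$ and using (4.6) gives $\mu\ge1-o_P(1)$. Otherwise $\langle a^2\rangle\ge1$, and whp $\mu\ge\mu_i(H(a))\ge c_0:=1/(2C_1)$. If this failed, averaging $(c_0-x)(x+C_1)$ over the eigenvalues $x$ of $H(a)$ would give $m_2\le1/2+o_P(1)$, contrary to (4.8). In both cases $c\le\mu\le C$.

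**Step 3: bound the overlap.** Fix $\eta\in(0,1)$ and let $\zeta=\mu+\mathrm i\eta$. The map $\omega\mapsto\zeta-\langle a^2/(\omega-a)\rangle$ preserves the compact convex set $\{\operatorname{Im}\omega\ge\eta,\ |\omega-\zeta|\le4/\eta\}$. By Brouwer's theorem, $\zeta=\zeta_a(\omega)$ for some $\omega$ in this set. By (4.1), $\langle|q|^2\rangle<1$ and $|\omega|\ge\mu/2\ge c$.

The eigenvector equation says that $(\mu-H(a))\varphi=d^{-1/2}X_J\psi$ for some vector $\psi$, and (4.6) gives $\|\psi\|\le C$. Thus $\varphi=R(\mathrm i\eta\varphi+d^{-1/2}X_J\psi)$, and

$$r_i(w,Y)\le\eta^2\|R^*u_i\|^2+o_P(1)=-\eta\operatorname{Im}u_i^*Ru_i+o_P(1)=\rho_0+o_P(1), \tag{4.9}$$

where $\rho_0:=-\eta\operatorname{Im}M_{ii}$.

Let $g$ be the $i$th column of $\eta M$, so that $|g_i|\ge\rho_0$, and let $h=g/g_i$. The identity $-\operatorname{Im}M=M^*\operatorname{Im}(M^{-1})M$, with (4.1) and (4.4), gives

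$$\rho_0(1-\langle|q|^2\rangle)=\|g\|^2+\langle|q|^2g^*\Sigma g\rangle\ge\rho_0^2(1+\langle|q|^2h^*\Sigma h\rangle).$$

Fix a small $\varepsilon>0$. For every $\rho\in[\varepsilon,\rho_0]$ we obtain

$$\langle|q|^2(1+\rho h^*\Sigma h)\rangle\le1-\rho,\qquad|1-\langle q(\Sigma h)_i\rangle|=\frac{\eta}{|\omega g_i|}\le C_\varepsilon\eta. \tag{4.10}$$

The equality comes from the $(i,i)$ entry of $M^{-1}M=I$. The constant $C_\varepsilon$ does not depend on $\eta$ or $K$.

**Step 4: complete the square.** Put $t=1-\rho$ and

$$B_j:=|q_j|^2(1+\rho h^*\Sigma_jh)-2t\operatorname{Re}[q_j(\Sigma_jh)_i].$$

By (4.10), $\langle B\rangle\le-t+C_\varepsilon\eta$. For $j\in\mathcal L$ we have $(\Sigma_jh)_i=s_j$ and $h^*\Sigma_jh\ge s_j$, so

$$B_j\ge\Big|q_j-\frac{ts_j}{1+\rho s_j}\Big|^2-\frac{t^2s_j^2}{1+\rho s_j}.$$

For $j\in\mathcal H$, minimizing over $q_jf_j^*h$ gives $B_j\ge-t^2|(f_j)_i|^2/\rho$. By (F3) and $|\mathcal H|\le Cd/K$,

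$$\frac{\langle|(f)_i|^2\rangle_{\mathcal H}}\rho=\frac{\langle s\rangle_{\mathcal H}}\rho+o_P(1)\le\Big\langle\frac{s^2}{1+\rho s}\Big\rangle_{\mathcal H}+\frac{C_\varepsilon}K+o_P(1).$$

Summing over $j$ shows that, whenever $\varepsilon\le\rho\le\rho_0$,

$$\Big\langle\Big|q-\frac{(1-\rho)s}{1+\rho s}\Big|^2\Big\rangle_{\mathcal L}\le(1-\rho)(\Phi(\rho)-1)+C_\varepsilon(\eta+K^{-1})+o_P(1). \tag{4.11}$$

**Proof of Theorem 2.1, part 2.** Let $\varepsilon<\delta/2$ and $\rho=\bar r_i+\varepsilon$. By (4.2), $(1-\rho)(\Phi(\rho)-1)\le-\delta\varepsilon/2$. For small $\eta$ and large $K$, the right side of (4.11) is negative whp. Hence whp $\rho_0<\bar r_i+\varepsilon$ for all admissible $w\in\mathcal W$, and (4.9) gives the claim.

**Part 1.** Along subsequences where $\bar r_i$ is bounded below, use Lemma 4.4. Where $\bar r_i\to0$, use part 2 with $\mathcal W$ spanned by $\bar w_i$.

**Part 3.** Take $\rho=\bar r_i-\varepsilon$, which is at most $\rho_0$ whp by (4.9). Let $q^\star_j=(1-\bar r_i)s_j/(1+\bar r_is_j)$, so that $\langle(q^\star)^2\rangle\le1$. We have $\Phi(\rho)=1+O(\varepsilon)$ and $(1-\rho)s_j/(1+\rho s_j)=(1+O(\varepsilon))q_j^\star$. So (4.11) gives

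$$\langle|q-q^\star|^2\rangle_{\mathcal L}\le C\varepsilon+C_\varepsilon(\eta+K^{-1})+o_P(1).$$

Since $a_j/\omega=q_j/(1+q_j)$ and $b_j(\lambda_i)=q_j^\star/(1+q_j^\star)$,

$$\min\{1,(a_j/|\omega|-b_j(\lambda_i))^2\}\le4|q_j-q_j^\star|^2 .$$

The indices in $\mathcal H\cup J$ contribute at most $C/K+k/d$. Finally, $b_j(\lambda_i)=(1-\bar r_i)v_j\bar w_{ij}$ with $1-\bar r_i\ge\delta$. Choosing $\varepsilon$ and then $\eta$ and $K^{-1}$ small completes the proof. ∎

### 4.5 Proof of Proposition 2.2

Let $\tau_j$ be the average of the squared coefficients in the block containing $j$. Multiplying a block on the right by an orthogonal matrix does not change any block-weighted covariance. Choose these matrices, independently of the noise, so that the coefficients become $\sqrt{\tau_j}$ times independent random signs. The noise keeps its law.

Now divide sample $j$ by $\sqrt{\tau_j}$. Conditionally on $\tau$, the data follow our model with variances $v_j/\tau_j$. These satisfy (b), since $\max_j\tau_j=O(\log d)$ whp. By Theorem 2.1, some block-constant weights attain, up to $o_P(1)$, the root of $\tilde\Phi=1$, where

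$$\tilde\Phi(\rho)=(1-\rho)\Big\langle\frac{(s\tau)^2}{1+\rho s\tau}\Big\rangle .$$

The function $x\mapsto x^2/(1+\rho x)$ is strictly convex. Each $\tau_j$ has mean one and one of $m$ nondegenerate laws, and $\bar r_1$ is bounded away from one. Jensen's inequality, compactness and the law of large numbers give $\tilde\Phi(\bar r_1)\ge1+c$ whp. Also $|\tilde\Phi'|\le\langle(s\tau)^2+(s\tau)^3\rangle\le C$ whp. So the root exceeds $\bar r_1$ by a positive constant. ∎

## 5 When signal and noise variances are unknown

This section estimates all $n$ noise variances and the signal variance from the data. We use one of two noise variance estimators.

- **(V1)** If $n=O(d)$, let $\hat v_j=\|y_j\|^2/d$.
- **(V2)** If (T1) holds and $\log n=o(d)$, choose a uniformly random set $S$ of $d'=\lceil\sqrt{d\log 2n}\rceil$ features and let $\hat v_j=\|(y_j)_S\|^2/d'$. Perform the remaining steps on the other features, with $d-d'$ in place of $d$, and pad the final estimate with zeros.

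Let $\hat r(\theta)$, $\hat b(\theta)$ and $\hat\zeta_\theta$ be the quantities of Section 4.2 computed from the $\hat v_j$. Lemma 4.4 suggests looking for the value of $\theta$ at which the $i$th eigenvalue crosses its predicted position. Define

$$\hat S(\theta):=\Big\langle\hat b(\theta)\frac{yy^*}{\hat v}\Big\rangle,\qquad F(\theta):=\mu_i(\hat S(\theta))-\frac{\operatorname{tr}\hat S(\theta)}d-\hat\zeta_\theta,\qquad\hat\lambda_i:=\sup\{\theta>0:F(\theta)\ge0\}.$$

Set $\hat\lambda_i=1$ if the set is empty. The estimate $\hat u_i$ is the $i$th eigenvector of $\hat S(\hat\lambda_i)$. This is weighted PCA with the estimated variances substituted into $\bar w_i$. It does not require the rank $k$.

**Theorem 5.1 (Optimality with estimated variances).** *Use (V1) or (V2) under its stated condition, and suppose that $\max_j\|z_j\|^2/v_j=o_P(d)$. Then $|u_i^*\hat u_i|^2\ge\bar r_i-o_P(1)$. If $\liminf\bar r_i>0$, then*

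$$\hat\lambda_i=\lambda_i+o_P(1),\qquad|u_i^*\hat u_i|^2=\bar r_i+o_P(1).$$

By (4.7), the extra hypothesis holds automatically whenever $\limsup\bar r_i<1$.

*Proof.* By passing to subsequences, it suffices to treat $\liminf\bar r_i>0$.

*Noise variances.* We claim that $\max_j|\hat v_j/v_j-1|=o_P(1)$. For (V1), the mean of $d$ IID variables of finite variance deviates by a fixed amount with probability $o(1/d)$ [4]. Apply this to $\|e_j\|^2/d$, take a union bound, and use $\max_j\|f_j\|^2=o_P(d)$.

For (V2), use Bernstein's inequality, $\log n=o(d')$, and $\mathbb E\|U_S\|_F^2=kd'/d$. Conditionally on $S$, the retained features have the form $U'f_j'+e_j'$. Here $U'$ is the orthonormal polar factor of $U_{S^c}$, and $f_j'=(U_{S^c}^*U_{S^c})^{1/2}f_j$, where the matrix is $I+o_P(1)$. This preserves the consequences of (F3) used in Lemma 4.4. By (F1), the change of dimension alters $\bar r_i$ by $o(1)$. We drop the primes.

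*Comparison with the true weights.* By (F1) and monotonicity, there are $\theta_0<\lambda_i$ and $\delta>0$ with $r(\theta)\ge\delta$ for all $\theta\ge\theta_0$. Let $\hat a_j(\theta)=\hat b_j(\theta)v_j/\hat v_j$ and $\hat H(\theta)=H(\hat a(\theta))$. Then

$$F(\theta)=\mu_i(\hat H(\theta))-d^{-1}\operatorname{tr}\hat H(\theta)-\hat\zeta_\theta .$$

By (F1), $\hat a_j(\theta)/b_j(\theta)\to1$ and $\hat\zeta_\theta-\zeta_\theta\to0$ in probability, uniformly in $j$ and $\theta\ge\theta_0$. Writing $s_j=\theta/v_j$ and $s^0_j=\theta_0/v_j$, we also have

$$\frac1{1-r(\theta)}\ge\Big\langle\frac{s^2}{1+s}\Big\rangle\ge\frac\theta{\theta_0}\Big\langle\frac{(s^0)^2}{1+s^0}\Big\rangle\ge\frac\theta{\theta_0}\cdot\frac\delta{1-r(\theta_0)} .$$

Thus $1-r(\theta)\le C/\theta$ and $b_j(\theta)\le b_j(\theta_0)/\delta$.

Let $\Omega$ be the event that all ratios $\hat v_j/v_j$ are within a small constant of one, that $\langle b(\theta_0)\|f\|^2\rangle\le C$, and, for (V1), that $\|E\|\le C\sqrt d$. This event holds whp. Let $p$ be any function of $\hat v$ with $|p_j|\le b_j(\theta)$. Then

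$$\mathbb E[1_\Omega\|H(p)\|^2]\le C\,\mathbb E\big[1_\Omega\big(1-r(\theta)+\langle b(\theta)\|f\|^2\rangle^2\big)\big]\le C/\theta. \tag{5.1}$$

For (V1), the first inequality follows from $\|H(p)\|\le\|\langle bxx^*\rangle\|+\langle b\rangle$. For (V2), it follows from Lemma 4.1, since the retained noise is independent of $\hat v$ and the $f_j$. The second inequality holds because $\langle b(\theta)\|f\|^2\rangle$ is bounded on $\Omega$ and has mean at most $C/\theta$.

Applying (5.1) to a rescaling of $\hat a-b$ shows that, for each fixed $\theta\ge\theta_0$,

$$\|\hat H(\theta)-H(b(\theta))\|=o_P(1). \tag{5.2}$$

Next, $d^{-1}\operatorname{tr}H(b(\theta))=o_P(1)$. This holds for $N(b)$ by Chebyshev's inequality, and $H(b)-N(b)$ has rank at most $2k$ and bounded norm whp. Lemma 4.4 now shows that, for each fixed $\theta\ge\theta_0$ other than $\lambda_i$, whp $F(\theta)$ has the sign of $\lambda_i-\theta$ and is bounded away from zero.

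*Uniformity in $\theta$.* Differentiating the equation for $\hat r$ gives $0\le\theta\hat r'/(1-\hat r)\le2$. So $|\theta\,\partial_\theta\log\hat a_j|\le2$ on $\Omega$. By (5.1), $\mathbb E[1_\Omega\|\partial_\theta\hat H\|^2]\le C\theta^{-3}$, and hence

$$\int_{\theta_0}^\infty\theta^{3/2}\|\partial_\theta\hat H\|^2\,d\theta=O_P(1).$$

By the Cauchy–Schwarz inequality, $\hat H$ is $\tfrac12$-Hölder with constant $O_P(1)$. Since $\hat H(\theta)\to0$ as $\theta\to\infty$, the same inequality gives $\sup_{\theta\ge\theta_0}\theta^{1/4}\|\hat H(\theta)\|=O_P(1)$. Also, $\hat\zeta_\theta\ge1$, and it is Lipschitz in $\theta$ on $\Omega$.

The decay bound handles large $\theta$, and a finite cover handles the remaining compact range. So for each small $\varepsilon>0$, whp $F<0$ on $[\lambda_i+\varepsilon,\infty)$, while $F(\lambda_i-\varepsilon)>0$. This proves that $\hat\lambda_i$ is consistent.

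The Hölder bound and (5.2) now give $\|\hat H(\hat\lambda_i)-H(b(\lambda_i))\|=o_P(1)$. Lemma 4.4 and the Davis–Kahan inequality complete the proof. ∎

## 6 Conclusion

The optimal weights of [10] need neither block structure nor, for sub-Gaussian data, a proportional sample size. They withstand an oracle with $o(d)$ parameters, and this order cannot be increased. They are asymptotically minimax for Gaussian data, and they can be learned from the data down to the phase transition.

Several questions remain. We have not obtained convergence rates or allowed the rank to grow. When $n/d$ is unbounded we assume sub-Gaussian tails, and the weakest sufficient moment condition is open. It would also be useful to have an equally general result for noise that varies across features.

## Appendix A. Proof of Lemma 4.2

Both appendices use the Hanson–Wright inequality [12] in the form

$$\mathbb E\exp\{t\operatorname{Re}(e^*Te-\operatorname{tr}T)\}\le\exp(Ct^2\|T\|_F^2)\qquad\text{for }|t|\,\|T\|\le c,$$

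with the resulting tail and moment bounds. Its decoupling proof also covers complex entries, on expanding into real and imaginary parts.

Let $m=1/\omega$ and $K=d^{3/4}$. We add the terms $a_je_je_j^*/d$ to a running sum $S$ one at a time. We also move a barrier $t$ so that $G=(t-S)^{-1}$ always satisfies

$$G\succ0,\qquad\operatorname{tr}G\le dm,\qquad\|G\|\le K .$$

Initially $S=0$ and $t=\omega$.

**One update.** Suppressing the index $j$, set

$$\xi=\frac{e^*G^2e}{\operatorname{tr}G^2},\qquad\chi=\frac{e^*Ge+K\xi}d,\qquad\Delta=\frac{a\xi}{d(1-a\chi)} .$$

Stop the process if $a(\chi-m)>\delta m/2$. Otherwise $1-a\chi\ge\delta m/2$. In that case add the sample and increase $t$ by $\Delta$. By the Sherman–Morrison formula, the new resolvent $G'$ is positive definite and

$$\operatorname{tr}G'\le\operatorname{tr}G-\frac{\Delta\operatorname{tr}G^2}{1+K\Delta}+\frac{(a/d)\,\xi\operatorname{tr}G^2}{1-ae^*Ge/d}=\operatorname{tr}G .$$

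If $\|G'\|>K$, increase $t$ by a further $1/K$. This restores the norm bound and lowers the trace by at least $K/2$. The trace never increases, so these extra shifts total at most $2dm/K^2=o(1)$.

**The total shift.** Given the past, $\xi$ has mean one and bounded moments of every order. Since $\|G\|_F^2\le Kdm$, the Hanson–Wright inequality gives $\|(\chi-m)_+\|_{L^p}\le C_pd^{-1/8}$. Taking $p=16$, the probability of ever stopping is at most $C\sum_ja_j^2/d^2=o(1)$.

Before stopping,

$$\Delta_j\le\frac{a_j\xi_j}{d(1-a_jm)}+\frac{Ca_j^2\xi_j(\chi_j-m)_+}d .$$

The first terms sum to $\langle a/(1-am)\rangle$ plus a martingale of variance $O(1/d)$. The sum of the second terms has mean $O(d^{-1/8})$. The final barrier is therefore at most $\omega+\langle a/(1-am)\rangle+o_P(1)$. Subtracting $\langle a\rangle$ proves the lemma. ∎

## Appendix B. Proof of Lemma 4.3

Constants here depend on $C_0,\eta,k$ and the noise law, and $c$ may also depend on $\varepsilon$. It suffices to obtain an error $C\varepsilon$ for small $\varepsilon$.

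**An interpolation.** Let $\kappa_j=\omega q_j=a_j+a_jq_j$ and $\Gamma_j=\mathbb Ex_jx_j^*=I+Uf_jf_j^*U^*$. By (4.1), $\operatorname{Im}\omega\ge\eta$, so $|\kappa_j|\le Ca_j$. Also $\operatorname{Im}\kappa_j\le0$. Define

$$R_j:=\Big(\zeta_a(\omega)+\langle a\rangle-\frac1d\sum_{l\le j}a_lx_lx_l^*-\frac1d\sum_{l>j}\kappa_l\Gamma_l\Big)^{-1},$$

and let $Q_j$ be the same inverse with the $j$th term omitted. All these inverses have norm at most $1/\eta$, and $Q_j$ depends only on $e_1,\dots,e_{j-1}$. The endpoints are

$$R_n=R,\qquad R_0=\omega^{-1}(I-U\langle qff^*\rangle U^*)^{-1}.$$

Let $\|A\|_{\mathcal B}=\max_B|\operatorname{tr}BA|$, where $B$ ranges over $I/d$ and the matrices $u_lu_{l'}^*$. Put $D_j=\|R_j-R_0\|_{\mathcal B}$. Since $d^{-1}\operatorname{tr}R_0=\omega^{-1}+O(1/d)$, it suffices to show that $D_n\le C\varepsilon$.

Set $\delta_j=x_j^*Q_jx_j/d-\omega^{-1}$ and $\sigma_j=(x_j^*Q_jx_j-\operatorname{tr}Q_j)/d$. The Sherman–Morrison formula for $R_j-Q_j$ and the resolvent identity for $R_{j-1}-Q_j$ give

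$$R_j-R_{j-1}=\frac{\kappa_j}dQ_j(x_jx_j^*-\Gamma_j)Q_j+\frac{\kappa_j^2\delta_j}{d(1-\kappa_j\delta_j)}Q_jx_jx_j^*Q_j-\frac{\kappa_j^2}{d^2}Q_j\Gamma_jR_{j-1}\Gamma_jQ_j. \tag{B.1}$$

The resolvent identity also gives $|\operatorname{tr}(R_{j-1}-Q_j)|\le C$, so

$$|\delta_j|\le D_{j-1}+|\sigma_j|+C/d. \tag{B.2}$$

Each $Q_jBQ_j$ has nuclear norm at most $\eta^{-2}$. Its singular value decomposition yields

$$\|Q_jx_jx_j^*Q_j\|_{\mathcal B}\le C\|f_j\|^2+\xi_j,$$

where $\xi_j$ is a nonnegative combination of variables $|p^*e_j|^2$, with unit vectors $p$ and bounded total weight. Thus $\xi_j$ has bounded sub-exponential norm given the past.

**Four concentration bounds.** Each of the following fails with probability at most $Ce^{-cd}$.

1. *All partial sums of the first term in (B.1) have $\|\cdot\|_{\mathcal B}$ at most $\varepsilon$.* After testing against $B$, this term is a centered quadratic form in $e_j$ plus a linear form. For small $|t|$, the conditional expectation of the exponential of $td$ times its real or imaginary part is at most $\exp\{Ct^2a_j^2(1+\|f_j\|^2)\}$. These exponents sum to at most $Ct^2d$. Apply the maximal inequality for nonnegative supermartingales.

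2. *$\max_ja_j|\sigma_j|\le\varepsilon$.* The deterministic part of $a_j\sigma_j$ is at most $a_j\|f_j\|^2/(\eta d)\le\varepsilon/3$ in modulus. The Hanson–Wright and sub-Gaussian bounds then give $\mathbb P\{a_j|\sigma_j|>\varepsilon\}\le Ce^{-cd/a_j}$. The sum over $j$ is at most $Ce^{-c'd}$, because $a_j\le C_0$ and $\sum_ja_j^2\le C_0^2d$.

3. *$\langle a^2\xi\rangle\le C$.* For small fixed $t>0$, the conditional expectation of $e^{ta_j^2\xi_j}$ is at most $e^{Cta_j^2}$. Apply Markov's inequality to the product.

4. *$\langle\Theta\rangle\le\varepsilon$, where $\Theta_j=a_j\xi_j\min(a_j|\sigma_j|,1)$.* Conditionally, $\|\sigma_j\|_{L^2}\le C(d^{-1/2}+\|f_j\|^2/d)$. For small fixed $t>0$, the bound $e^x\le1+xe^x$ and the Cauchy–Schwarz inequality give
$$\mathbb E[e^{t\Theta_j}\mid e_1,\dots,e_{j-1}]\le1+Ca_j^2(d^{-1/2}+\|f_j\|^2/d).$$
Hence $\mathbb Ee^{td\langle\Theta\rangle}\le e^{C\sqrt d}$, and Markov's inequality applies.

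**Closing the estimate.** Work on the intersection of these four events. The norms of the last terms in (B.1) sum to at most

$$\frac C{d^2}\sum_ja_j^2(1+\|f_j\|^2)^2\le\frac Cd\Big(1+\max_ja_j\|f_j\|^2\Big)\le\varepsilon .$$

Suppose $D_0,\dots,D_{j-1}$ are below a sufficiently small constant $c_1$, independent of $\varepsilon$. Then (B.2) and bound 2 give $|\kappa_l\delta_l|\le1/2$ for $l\le j$. Summing (B.1) and using the four bounds gives

$$D_j\le C\varepsilon+\frac Cd\sum_{l\le j}a_l^2(\|f_l\|^2+\xi_l)D_{l-1}.$$

The coefficients of the $D_{l-1}$ have a bounded sum, by bound 3 and $\nu(a)\le C_0$. The discrete Gronwall inequality gives $D_j\le C\varepsilon$, which is below $c_1$ for small $\varepsilon$. By induction, $D_n\le C\varepsilon$. ∎
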